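\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Splitting of the ground state manifold of $N$ classical Heisenberg spins into more than $2^N$ pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct clusters of $N$ classical Heisenberg spins, with only $\vec S_i\cdot\vec S_j$ interactions, whose ground state manifold has at least $34^{N/5-o(N)}$ disconnected pieces. Since $34^{1/5}=2.024\ldots$, this exceeds the total number of states of $N$ Ising spins. Earlier spin models have about $2^{N/3}$ pieces. No choice of couplings gives more than $6^N$. We extend the construction to translationally invariant lattices in which tuning one bond per unit cell splits a connected ground state manifold, at a sharp point, into more than $2^N$ pieces.
\end{abstract}

\end{frontmatter}

Competing interactions can leave a magnet with many ground states, and the arrangement of these states shapes its behaviour at low temperature \cite{chalker}. We consider $N$ unit vectors $\vec S_i$ in three dimensions with the hamiltonian
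\begin{equation}\label{ham}
\mathcal H=-\sum_{i<j}J_{ij}\,\vec S_i\cdot\vec S_j ,
\end{equation}
where the $J_{ij}$ are arbitrary real numbers. The set of absolute minima of $\mathcal H$ is the ground state manifold, and its connected components are its \emph{pieces}. Different pieces are separated by energy barriers.

How many pieces can $N$ spins have? Let $M(N)$ be the largest number of pieces over all choices of the couplings. Metastable states are not counted, so all the pieces must have exactly the same energy. Adding a free spin, or placing two clusters side by side, shows that $M(N)$ is non-decreasing and that $M(N+N')\ge M(N)M(N')$. Hence $M(N)^{1/N}$ has a limit.

Chandra \cite{chandra} found a six-spin cluster with two pieces, and lattices whose ground state manifold splits into exponentially many pieces as a coupling is varied. His exactly counted example has $2^T$ pieces for $3T+3$ spins, that is, a factor $2^{1/3}\approx1.260$ per spin. Bilitewski, Zhitomirsky and Moessner \cite{bzm} estimated the same factor for the isolated ground states of the bond-disordered kagome antiferromagnet. A larger factor can be extracted from rigidity theory, by regarding the direction of each bar of a framework as a spin. Frameworks with $n$ joints and $3n-6$ bars can have of the order of $2.6553^n$ real embeddings \cite{belt}, which gives about $1.385$ per spin. This is the largest factor we know how to obtain from the literature.

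In this article we prove that
\begin{equation}\label{main}
34^{1/5}\ \le\ \lim_{N\to\infty}M(N)^{1/N}\ \le\ 6 .
\end{equation}
In particular $M(N)>2.02^N$ for all large $N$. If we count only rigid pieces, each consisting of the rotations of a single state, a variant of the construction still gives the factor $20^{1/6}\approx1.648$ per spin. We then construct clusters and translationally invariant lattices which pass at a sharp point from one piece to a number of pieces that grows at any prescribed rate below $34^{1/5}$ per spin.

The clusters are assembled from a unit of five equations which offers 34 choices. We first show that each equation costs one spin. We then analyse the unit, join many units into a block, make the choices exactly degenerate, and finally realise the resulting equations with isotropic interactions. Some of the ideas are borrowed. The reference frame below is Chandra's cluster. Counting real solutions by degenerating a system into simpler ones follows Sottile's work on the real Schubert calculus \cite{sottile}, and the equations of our unit are a condition of Schubert type. The choice of their coefficients was guided by the Fock--Goncharov coordinates on triples of flags \cite{fg}. Opening an isolated solution into a small oval is a classical device of real algebraic geometry \cite{viro}. No theorem from these three works is needed in the proofs.

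We use the following terms for a system of smooth equations. A solution is \emph{regular} if the gradients of the equations are linearly independent there. An \emph{island} is a compact connected component of the solution set, all of whose points are regular. A \emph{well} of a function $f$ is a regular solution at which $f$, restricted to the solution set, has a local minimum with positive definite hessian. An isolated regular solution counts as a well.

Any finite collection of wells or islands survives a perturbation that is small enough, together with its first two derivatives, on a compact set around them. For wells this is the implicit function theorem applied to the Lagrange equations. For islands, choose disjoint compact neighbourhoods which contain no other solutions and on which the gradients are independent. The perturbed system has no solution on their boundaries, and by the implicit function theorem it has a solution inside each. Each neighbourhood therefore still contains an island. Below, the small and large parameters are fixed one after another, and each is chosen after all the earlier ones.

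We begin by converting equations into spins. Let $\vec Y_1,\vec Y_2,\ldots$ be finitely many unknown vectors in $\mathbb R^3$. By a \emph{combination} we mean an expression $\vec W=\sum_aV_a\vec Y_a+\vec b$, with scalar coefficients $V_a$ and a constant vector $\vec b$. Consider $k$ equations
\begin{equation}\label{spheres}
\Big|\sum_aV_{ia}\vec Y_a+\vec b_i\Big|=\rho_i>0,\qquad i=1,\ldots,k,
\end{equation}
with a non-empty solution set $Z$. Let the rows of a matrix $A$ span the orthogonal complement of the columns of $V$ in $\mathbb R^k$. Take $k$ spins $\vec S_i$ and six more spins $\vec E_1,\vec E_2,\vec E_3,\vec E_{12},\vec E_{13},\vec E_{23}$, with
\begin{equation}\label{H0}
\mathcal H_0=\sum_{c<c'}\big|\vec E_c+\vec E_{c'}-\sqrt2\,\vec E_{cc'}\big|^2
+\sum_l\Big|\sum_iA_{li}\Big(\rho_i\vec S_i-\sum_{c=1}^3b_{ic}\vec E_c\Big)\Big|^2 ,
\end{equation}
where $b_{ic}$ are the components of $\vec b_i$. Up to a constant, this has the form (\ref{ham}).

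The first sum vanishes exactly when the $\vec E_c$ are orthonormal and the $\vec E_{cc'}$ bisect them. In this frame, the second sum vanishes exactly when $\rho_i\vec S_i=\sum_aV_{ia}\vec Y_a+\vec b_i$ for some $\vec Y_a$, which must then solve (\ref{spheres}). The ground state manifold is therefore $O(3)\times\tilde Z$, where $\tilde Z$ is the image of $Z$ under $V$. The set $Z$ is the product of $\tilde Z$ with a linear space. So the ground state manifold has twice as many pieces as $Z$.

It is more convenient to work with equations of the three kinds
\begin{equation}\label{kinds}
|\vec X|=1,\qquad \vec X\cdot\vec W=0,\qquad \vec v\cdot\vec W=0 .
\end{equation}
Here $\vec W$ is a combination, $\vec v\neq0$ is a constant vector, and $\vec X$ is one of the unknowns. We allow the second kind only when $\vec X$ is also subject to the first. For $\delta\ne0$ the equations $|\vec X+\delta\vec W|=1$ and $|\vec v+\delta\vec W|=|\vec v|$ have the form (\ref{spheres}). They are equivalent to
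\[
\vec X\cdot\vec W+\tfrac12\delta|\vec W|^2=0,\qquad \vec v\cdot\vec W+\tfrac12\delta|\vec W|^2=0,
\]
which for small $\delta$ are small perturbations of (\ref{kinds}). Thus \emph{a system of $k$ equations of the kinds (\ref{kinds}) with $I$ islands gives a cluster of $k+6$ spins with at least $2I$ pieces}. The unknown vectors cost nothing, and we shall use many of them.

We now analyse the unit. Let $u_0,u_1,u_2,u_3$ be a basis of $\mathbb R^4$, and let the index $c\in\{1,2,3\}$ be read cyclically. Define linear maps $\Lambda_c$ from real polynomials in $s$ to $\mathbb R^4$ by
\begin{equation}\label{Lambda}
\Lambda_c(1)=u_c,\qquad \Lambda_c(s)=u_0+g_{c+1}u_{c+1},\qquad \Lambda_c(s^2)=\kappa\,(u_{c+1}+u_{c+2}),
\end{equation}
with higher powers of $s$ mapped to zero. Here $(g_1,g_2,g_3)=(-9,1,1)$, and $\kappa$ is a large positive constant. Given degrees $d=(d_1,d_2,d_3)$, the unknowns of the unit are a vector $\vec\xi\in\mathbb R^3$ and three monic polynomials $p_c(s)$ of degrees $d_c$. Its five equations are
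\begin{equation}\label{unit}
|\vec\xi\,|=1,\qquad \sum_{c=1}^3\xi_c\,\Lambda_c(p_c)=0 .
\end{equation}
Let $\alpha_c$ be the coefficient of $s^{d_c-1}$ in $p_c$, with $\alpha_c=0$ if $d_c=0$, and put $\varphi=\alpha_1+\alpha_2+\alpha_3$.

\emph{There is a list of 34 pairs, each consisting of a triple $d$ and a well of $\varphi$ on (\ref{unit}) for that triple. For each $c$, the degrees $d_c$ in the list add up to 32.}

To see this, work in the region $\xi_1\neq0$ and put $\lambda=\xi_2/\xi_1$ and $\mu=\xi_3/\xi_1$. Each pair $(\lambda,\mu)$ corresponds to two unit vectors $\pm\vec\xi$. When $d_1=2$, write $p_1=s^2+\alpha_1s+\beta$. After division by $\xi_1$, the four components of the vector equation in (\ref{unit}) are as follows.
\[
\begin{array}{c|cccc|c}
d&u_0&u_1&u_2&u_3&\text{solved for}\\ \hline
(2,0,0)&\alpha_1&\beta&\kappa+g_2\alpha_1+\lambda&\kappa+\mu&\alpha_1,\beta,\lambda,\mu\\
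(1,1,0)&1+\lambda&\alpha_1&g_2+\lambda\alpha_2&g_3\lambda+\mu&\lambda,\alpha_1,\alpha_2,\mu\\
(2,1,0)&\alpha_1+\lambda&\beta&\kappa+g_2\alpha_1+\lambda\alpha_2&\kappa+g_3\lambda+\mu&\alpha_1,\beta,\alpha_2,\mu\\
(2,0,1)&\alpha_1+\mu&\beta+g_1\mu&\kappa+g_2\alpha_1+\lambda&\kappa+\mu\alpha_3&\alpha_1,\beta,\lambda,\alpha_3\\
(2,1,1)&\alpha_1+\lambda+\mu&\beta+g_1\mu&\kappa+g_2\alpha_1+\lambda\alpha_2&\kappa+g_3\lambda+\mu\alpha_3&\alpha_1,\beta,\alpha_2,\alpha_3\\
(1,1,1)&1+\lambda+\mu&\alpha_1+g_1\mu&g_2+\lambda\alpha_2&g_3\lambda+\mu\alpha_3&\mu,\alpha_1,\alpha_2,\alpha_3
\end{array}
\]
In each row the equations can be solved from left to right for the unknowns in the last column. The coefficient of the unknown at each step is $1$, $\lambda$ or $\mu$, and it is non-zero at all the solutions used below. These solutions are therefore regular.

The first two rows each have one isolated solution. The third and fourth rows give curves, on which
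\[
\varphi=g_2-\lambda-\frac\kappa\lambda\qquad\text{and}\qquad\varphi=-\mu-\frac\kappa\mu
\]
respectively. These have wells at $\lambda=-\sqrt\kappa$ and at $\mu=-\sqrt\kappa$. The fifth row gives a surface. Putting $\lambda=-\sqrt\kappa\,\lambda'$ and $\mu=-\sqrt\kappa\,\mu'$ on it, we find
\[
\frac{\varphi-g_2}{\sqrt\kappa}=\lambda'+\frac1{\lambda'}+\mu'+\frac1{\mu'}+\frac1{\sqrt\kappa}\Big(g_2\frac{\mu'}{\lambda'}-g_3\frac{\lambda'}{\mu'}\Big).
\]
For large $\kappa$ this has a well near $\lambda'=\mu'=1$. None of these five conclusions depends on the values of the $g_c$. A cyclic shift of the index $c$ only permutes the $g_c$ in (\ref{Lambda}), so the conclusions also hold for the cyclic shifts of these five triples. This gives 15 wells.

In the last row $\mu=-1-\lambda$, and
\[
\varphi=-9(1+\lambda)-\frac1\lambda+\frac\lambda{1+\lambda},\qquad
\frac{d\varphi}{d\lambda}=-9+\frac1{\lambda^2}+\frac1{(1+\lambda)^2}.
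\]
The second derivative is positive on $(-\infty,-1)$ and on $(-\frac12,0)$. The first derivative rises from $-9$ to $+\infty$ on the first of these intervals, and from $-1$ to $+\infty$ on the second. This gives two more wells, making 17. For each $c$, their degrees $d_c$ add up to $2+2+3+3+4+2=16$. Including the two signs of $\vec\xi$ doubles both numbers, which completes the proof.

These wells belong to different degrees, and hence to different systems of equations. We next join many units into one system in which each unit is free to choose its degrees. The units will share three polynomials, and a unit chooses its degrees by taking a share of their roots.

Fix an integer $\nu\ge1$ and put $m=34\nu$ and $n=32\nu$. The unknowns of the \emph{block} are three monic polynomials $P_c(t)$ of degree $n$ and $m$ unit vectors $\vec\xi^{\,j}$. For a small $\theta>0$, its equations are
\begin{equation}\label{block}
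\sum_{c=1}^3\xi^j_c\,\Lambda_c\big(P_c(j+\theta s)\big)=0,\qquad j=1,\ldots,m .
\end{equation}
Let $f$ be $1/\theta$ times the coefficient of $t^{n-1}$ in $P_1+P_2+P_3$.

\emph{For small enough $\theta$, the function $f$ has at least $w=m!/(\nu!)^{34}$ wells on the block.}

To see this, assign an entry of our list to each $j$, using each of the 34 entries exactly $\nu$ times. There are $w$ ways to do so. Let $d^j$ be the degrees assigned to $j$. Then $\sum_jd^j_c=n$ for each $c$, so we may write
\begin{equation}\label{factor}
P_c(t)=\prod_{j=1}^m\theta^{d^j_c}\,p^j_c\Big(\frac{t-j}\theta\Big),
\end{equation}
with $p^j_c$ monic of degree $d^j_c$. Keep the coefficients of the $p^j_c$ in a bounded set. The roots of the $j$th factor then lie within $O(\theta)$ of $j$. For small $\theta$ the factors are therefore pairwise coprime, and both they and their degrees are determined by $P_c$. The jacobian of the multiplication of monic polynomials is, up to sign, the product of their pairwise resultants, which is non-zero. So the coefficients of the $p^j_c$ are local coordinates for $P_c$.

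In these coordinates,
\[
P_c(j+\theta s)=\gamma^j_c\,\big[p^j_c(s)+O(\theta)\big],\qquad
\gamma^j_c=\theta^{d^j_c}\prod_{i\ne j}(j-i)^{d^i_c}\neq0 .
\]
The error term is $\theta$ times a polynomial in $\theta$, $s$ and the coordinates. Replace $\vec\xi^{\,j}$ by the unit vector along $(\gamma^j_1\xi^j_1,\gamma^j_2\xi^j_2,\gamma^j_3\xi^j_3)$. This is a smooth invertible change of variable on the sphere. After division by positive factors, equations (\ref{block}) become $m$ independent copies of (\ref{unit}), perturbed by terms of order $\theta$. Moreover, (\ref{factor}) gives exactly
\[
f=\sum_{j=1}^m\varphi^j-\frac1\theta\sum_{j,c}j\,d^j_c ,
\]
where $\varphi^j$ is the function $\varphi$ of the $j$th unit and the last term is a constant. The assigned wells together form a well of the unperturbed system, and this well survives for small $\theta$. Different assignments give different wells, since the solution determines all the degrees and local coordinates. This proves the claim, and we now fix $\theta$.

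Let $z_c\in\mathbb R^n$ be the vector of non-leading coefficients of $P_c$. All that we need to remember about the block is that it has $m$ unit vectors, that each of its $4m$ other equations has the form
\begin{equation}\label{form}
\sum_{c=1}^3\xi_c\,(F_c\cdot z_c+a_c)=0
\end{equation}
for one of these unit vectors and some $F_c\in\mathbb R^n$ and $a_c\in\mathbb R$, and that $f$ is linear in the $z_c$. Near a well, the solution set has dimension $3n+2m-4m=28\nu$.

The wells have different depths, and they need not lie in different components of the solution set. A single extra equation, shared by many blocks, deals with both difficulties. Take $L$ independent copies of the block, labelled by $r=1,\ldots,L$, and impose
\begin{equation}\label{level}
\sum_{r=1}^Lf^r=C .
\end{equation}

\emph{For a suitable $C$, the resulting system has at least $w^L/(1+DL)$ islands, where $D$ does not depend on $L$.}

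By the Morse lemma \cite{milnor}, there is an $\eta>0$ such that the $w$ wells have disjoint neighbourhoods in the solution set of the block, each with coordinates $y$ ranging over $|y|^2<2\eta$, in which $f=f(\text{well})+|y|^2$. Let the values of $f$ at the wells lie in an interval of length $\Delta$. Choose one well in each copy, and call the sum of their values $f_0$. The $w^L$ numbers $f_0$ lie in an interval of length $L\Delta$. Hence, for some $C$, at least $w^L/(1+L\Delta/\eta)$ of them lie in $[C-\eta,C)$.

For each of these choices, equation (\ref{level}) reads
\[
\sum_r|y^r|^2=C-f_0\in(0,\eta]
\]
in the product of the corresponding neighbourhoods. This is a sphere of regular solutions. It is compact, and there are no other solutions near it, so it is an island. The claim follows with $D=\Delta/\eta$.

It remains to bring the equations to the kinds (\ref{kinds}). The obstacle is isotropy. A combination applies the same coefficients to all three components of the unknown vectors, whereas (\ref{form}) applies different coefficients $F_1,F_2,F_3$ to $z_1,z_2,z_3$. We overcome this by storing the three sets of variables at different positions along a chain, and at very different scales.

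Let $\vec Y_q$, for $q=1,\ldots,L+2$, each denote a list of $n$ unknown vectors. For a large number $K$, name their components by
\begin{equation}\label{chain}
\vec Y_q=\big(z_1^{\,q},\ K^{2q}z_2^{\,q-1},\ K^{4q}z_3^{\,q-2}\big).
\end{equation}
For $1\le r\le L$, the variables $z^r_c$ are those of the $r$th block. There are six further lists, $z_1^{L+1}$, $z_1^{L+2}$, $z_2^0$, $z_2^{L+1}$, $z_3^{-1}$ and $z_3^0$. We set them to zero by $6n$ equations of the third kind in (\ref{kinds}).

For each unit vector $\vec\xi$ of the $r$th block, introduce an unknown $\vec X$ with $|\vec X|=1$. For each equation (\ref{form}) containing this $\vec\xi$, impose $\vec X\cdot\vec W=0$ with the combination
\[
\vec W=F_1\cdot\vec Y_r+K^{-1}F_2\cdot\vec Y_{r+1}+K^{-4}F_3\cdot\vec Y_{r+2}+\big(a_1,\ K^{2r+1}a_2,\ K^{4r+4}a_3\big).
\]
Here $F\cdot\vec Y_q$ is the linear combination of the $n$ vectors in the list, with coefficients $F$. By (\ref{chain}), the components of $\vec W$ are
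\begin{align*}
W_1&=F_1\cdot z_1^r+a_1+K^{-1}F_2\cdot z_1^{r+1}+K^{-4}F_3\cdot z_1^{r+2},\\
W_2&=K^{2r+1}\big[F_2\cdot z_2^r+a_2+K^{-1}F_1\cdot z_2^{r-1}+K^{-1}F_3\cdot z_2^{r+1}\big],\\
W_3&=K^{4r+4}\big[F_3\cdot z_3^r+a_3+K^{-1}F_2\cdot z_3^{r-1}+K^{-4}F_1\cdot z_3^{r-2}\big].
\end{align*}
Identify $\vec\xi$ with the unit vector along $(X_1,K^{2r+1}X_2,K^{4r+4}X_3)$. This change of variable is the same for all four equations containing $\vec\xi$. In the variables $\vec\xi$ and $z$, and after division by a positive factor, $\vec X\cdot\vec W=0$ is equation (\ref{form}) perturbed by terms of order $1/K$.

The left side of (\ref{level}) is linear in the components of the $\vec Y_q$. It can therefore be written exactly as $\sum_c\hat e_c\cdot\vec U_c$, where the $\hat e_c$ are the coordinate vectors and the $\vec U_c$ are combinations. Introduce one more unknown vector $\vec U$, with
\[
\hat e_c\cdot(\vec U-\vec U_c)=0\quad(c=1,2,3),\qquad(\hat e_1+\hat e_2+\hat e_3)\cdot(\vec U-C\hat e_1)=0 .
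\]
The first three equations determine $\vec U$, and the last is then (\ref{level}). All four are of the third kind in (\ref{kinds}).

For large $K$ the islands found above survive. We have used $5mL+6n+4$ equations of the kinds (\ref{kinds}), and so
\begin{equation}\label{count}
M(5mL+6n+10)\ \ge\ \frac{2\,w^L}{1+DL}.
\end{equation}
Letting $L\to\infty$ at fixed $\nu$ gives $\lim M(N)^{1/N}\ge w^{1/5m}$. By Stirling's formula, $w^{1/m}\to34$ as $\nu\to\infty$. This completes the proof of the lower bound in (\ref{main}).

The pieces just constructed have internal degrees of freedom. To obtain rigid pieces we change the unit. Let the $\Lambda_c$ take values in $\mathbb R^5$, and choose the twelve vectors $\Lambda_c(s^i)$ with $0\le i\le3$ so that any five are linearly independent. Take any of the ten triples with $d_1+d_2+d_3=3$. The six vectors $\Lambda_c(s^i)$ with $i\le d_c$ satisfy exactly one linear relation up to scale, and all its coefficients are non-zero. These coefficients are those of the polynomials $\xi_cp_c$. Hence (\ref{unit}) has exactly two solutions, differing in the sign of $\vec\xi$. They are regular, because in the coefficients of the $\xi_cp_c$ the vector equation is linear and of rank five.

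The new unit thus has six equations and 20 isolated solutions, whose degrees $d_c$ add up to 20 for each $c$. With $m=n=20\nu$, the factorisation (\ref{factor}) gives a block with at least $m!/(\nu!)^{20}$ isolated regular solutions. We place $L$ copies along the chain (\ref{chain}) and omit (\ref{level}). Isolated regular solutions remain isolated under all our perturbations, and each gives two rigid pieces of (\ref{H0}). The cluster has $6mL+6n+6$ spins. Letting $L$ and then $\nu$ grow gives $20^{N/6-o(N)}$ rigid pieces.

We next show that $M(N)\le6^N$ for every $N$. The ground state manifold is a compact real algebraic set, so it has finitely many pieces. Surround them by disjoint compact neighbourhoods, on whose boundaries the energy is strictly above its minimum. Add a small field term $-\sum_i\vec h_i\cdot\vec S_i$. Each neighbourhood still contains a local minimum in its interior. By Sard's theorem we can choose the fields so that all critical points are non-degenerate. Each of these minima is then a non-singular solution of
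\[
\sum_{j\neq i}J_{ij}\vec S_j+\vec h_i=\lambda_i\vec S_i,\qquad\vec S_i\cdot\vec S_i=1,\qquad i=1,\ldots,N,
\]
where $J_{ji}=J_{ij}$ and the $\lambda_i$ are Lagrange multipliers.

We apply the multihomogeneous B\'ezout theorem \cite{ms}. Suppose that the unknowns of a square polynomial system are divided into groups of sizes $n_a$, and that equation $e$ has degree at most $\delta_{ea}$ in group $a$. The theorem bounds the number of non-singular complex solutions by the coefficient of $\prod_a\tau_a^{n_a}$ in $\prod_e\sum_a\delta_{ea}\tau_a$. Take the $3N$ spin components as one group, and each $\lambda_i$ as a group by itself. The bound is the coefficient of $\tau_0^{3N}\tau_1\cdots\tau_N$ in
\[
(2\tau_0)^N\prod_{i=1}^N(\tau_0+\tau_i)^3,
\]
which is $6^N$. This completes the proof of (\ref{main}).

Let us now make the pieces appear as a coupling is varied. Take one of the clusters above, with $N_0$ spins and $\mathcal N$ pieces. Denoting all its spins by $\vec S_i$, we can write (\ref{H0}) as $\sum_l|\sum_iB_{li}\vec S_i|^2$. A spin that occurs in none of the squares is free, and can be deleted without changing $\mathcal N$. We may therefore choose numbers $\omega_l$ such that every $\epsilon_i=\sum_l\omega_lB_{li}$ is non-zero. Let $\sigma_i$ be the sign of $\epsilon_i$. Add two spins $\vec T$ and $\vec T'$, and put
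\begin{equation}\label{Hx}
\mathcal H(x)=\sum_l\Big|\sum_iB_{li}\Big(\vec S_i-\sigma_i\frac{\vec T+\vec T'}2\Big)\Big|^2+x\,\vec T\cdot\vec T' .
\end{equation}
The parameter $x$ enters only the bond between $\vec T$ and $\vec T'$.

\emph{For every $x<0$ the ground state manifold of (\ref{Hx}) is connected, and for every $x>0$ it has $\mathcal N$ pieces.}

To see this, note that $\mathcal H(x)\ge-|x|$. For $x>0$, equality holds exactly when $\vec T'=-\vec T$ and the $\vec S_i$ form a ground state of the original cluster. The ground state manifold is then the original one times a sphere. For $x<0$, equality requires $\vec T'=\vec T$ and $\sum_iB_{li}(\vec S_i-\sigma_i\vec T)=0$ for all $l$. Multiplying by $\omega_l$, summing over $l$ and taking the scalar product with $\vec T$ gives
\[
\sum_i|\epsilon_i|\,\big(\sigma_i\vec S_i\cdot\vec T-1\big)=0 .
\]
No term is positive, so $\vec S_i=\sigma_i\vec T$ for all $i$. These collinear states do attain the bound, and they form a single sphere.

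For a translationally invariant system, place a copy of (\ref{Hx}) in each of the $\mathcal V$ cells of a periodic lattice, in any dimension. Couple each of $\vec T,\vec E_1,\vec E_2,\vec E_3$ ferromagnetically to its counterpart in the neighbouring cells. The interactions have finite range, and for $x\neq0$ all the cells and all the bonds between cells can be minimised at once. For $x<0$ every cell is in the same collinear state, and there is one piece. For $x>0$ all the cells share one vector $\vec T$ and one frame, and each cell chooses its own point of $\tilde Z$. The ground state manifold is $S^2\times O(3)\times\tilde Z^{\mathcal V}$, which has exactly $2(\mathcal N/2)^{\mathcal V}$ pieces. The lattice has $N=(N_0+2)\mathcal V$ spins. By (\ref{count}), a large enough unit cell makes the number of pieces exceed $b^N$ for any prescribed $b<34^{1/5}$, and in particular for $b=2$.

To summarize, isotropic two-spin interactions can give $N$ Heisenberg spins more disconnected pieces of ground states than $N$ Ising spins have configurations. The largest possible factor per spin is at least $34^{1/5}$ and at most $6$, and such pieces can appear at a sharp point as one bond per unit cell is tuned. Our couplings are specially chosen and span many orders of magnitude, the unit cells are large, and the splitting is discontinuous, unlike the one in \cite{chandra}. The exact value of the limit in (\ref{main}) remains open.

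\end{document}
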